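\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{\textbf{A Riccati equation and 2-adic valuations of Eisenstein series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Chiriac and Jorza found the least 2-adic valuation of a coefficient of the Eisenstein series $G_k$, viewed as a polynomial in $G_4$ and $G_6$, and so confirmed a conjecture of Gonz\'alez. We give a short proof from the differential equation of the Weierstrass $\wp$-function, Legendre's formula and the binomial theorem. It rests on one induction, which is the same in every weight. As an application, we list the coefficients at which the minimum occurs.
\end{abstract}

\maketitle

\section{Introduction}
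Much more is known about the position of the zeros of the Eisenstein series
\[ G_k(\tau)=2\zeta(k)E_k(\tau)=\sum_{(m,n)\neq(0,0)}\frac{1}{(m\tau+n)^k} \]
than about their arithmetic. Rankin and Swinnerton-Dyer \cite{RSD} proved that the zeros in the standard fundamental domain have absolute value 1. The polynomial whose roots are the $j$-invariants of the non-elliptic zeros appears, from computations of Gekeler \cite{Gekeler}, to be irreducible over $\mathbb{Q}$. Gonz\'alez \cite{Gonz} proved this for $k=12\cdot 2^\ell$ by studying the 2-adic valuation $v_2$ of the rational numbers $w(a,k)$ defined by
\[ G_k=\sum_{4a+6b=k} w(a,k)\,G_4^aG_6^b. \]
He also conjectured the following formula \cite[Conj.~8]{Gonz}, which was proved by Chiriac and Jorza \cite[Thm.~1]{CJ}. Here $s(k)$ denotes the sum of the binary digits of $k$.

\begin{theorem}\label{main}
Let $k\ge 4$ be even. Then
\[
\min_a v_2\left(w(a,k)\right)=
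\begin{cases}
0 & \text{if $k$ is a power of 2},\\
s(k)-2 & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\noindent The proof in \cite{CJ} uses three lacunary recurrences due to Romik \cite{Romik} and to Mertens and Rolen \cite{MerRol}, one for each even residue of $k$ modulo 6. Each recurrence calls for digit-sum estimates on several kinds of summands, and a second induction shows that the resulting bound is sharp.

The work closest to the present paper is that of Bachmann and van Ittersum \cite{BvI} on products of Eisenstein series. They rescale $G_{2n}$ so that one prescribed coefficient equals 1 or 2, and prove that the result is congruent modulo 2 to the $n$-th power sum of the roots of the Weierstrass cubic \cite[Prop.~4]{BvI}. To do so, they construct the Hecke operator $T_2$ from the formulas for 2-isogenies and study its reduction on a module of polynomials that depends on the parity of $n$. They do not consider Theorem~\ref{main}, and their rescaling removes the factor responsible for $s(k)$. However, the valuation of that factor can be recovered from Euler's formula for $\zeta(k)$ and the von Staudt--Clausen theorem, so their work offers a second route to the theorem.

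Our proof also passes through the power-sum congruence of Bachmann and van Ittersum, but derives it directly and with an explicit scaling factor. No Hecke operators, isogenies, Bernoulli numbers or lacunary recurrences are needed. The idea is to write $z^2(\wp(z)-e)$, where $e$ is a root of the cubic, as a product of two power series, each satisfying a Riccati equation. In either factor the coefficient of $z^k$ has valuation at least $s(k)-1$, and this accounts for the bound $s(k)-2$ for the product. The tools are classical. The Riccati equation is a form of Lam\'e's equation \cite[Ch.~XXIII]{WW}, and the use of series with factorial denominators to study elliptic functions arithmetically goes back to Hurwitz \cite{Hurwitz}. As in \cite{Gonz} and \cite{CJ}, we gain a factor of 2 by pairing the symmetric terms of a convolution.

The same computation tells us where the minimum occurs.

\begin{theorem}\label{where}
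Let $k\ge 4$ be even and $4a+6b=k$. If $k$ is a power of 2, then $w(a,k)$ has minimal valuation exactly when $b=0$. Otherwise, it has minimal valuation exactly when $b\ge 1$ and $\binom{a+b-1}{a}$ is odd.
\end{theorem}

\noindent The first assertion is \cite[Prop.~4]{CJ}, and the second can also be extracted from \cite[Prop.~4]{BvI}. No result of either paper is used below.

\section{Deriving the recurrences}\label{setup}

We need the following standard facts (for those concerning $\wp$, see \cite[Ch.~XX]{WW}). The Weierstrass function
\[ \wp(z)=\frac{1}{z^2}+\sum_{n\ge 2}(2n-1)G_{2n}z^{2n-2} \]
satisfies
\begin{equation}\label{ode}
(\wp')^2=4(\wp^3-15G_4\wp-35G_6)=4(\wp-e_1)(\wp-e_2)(\wp-e_3),
\end{equation}
where $e_1,e_2,e_3$ are its values at the half-periods. Thus
\begin{equation}\label{roots}
e_1+e_2+e_3=0,\qquad 15G_4=e_1^2+e_1e_2+e_2^2,\qquad 35G_6=-e_1e_2(e_1+e_2).
\end{equation}
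As functions of $\tau$, the series $G_4$ and $G_6$ are algebraically independent, and hence so are $e_1$ and $e_2$. We also need Legendre's formula $v_2(n!)=n-s(n)$ and its consequence
\begin{equation}\label{binomval}
v_2\binom{n}{r}=s(r)+s(n-r)-s(n).
\end{equation}

For a polynomial $f\in\mathbb{Q}[e_1,e_2]$, let $v(f)$ be the least 2-adic valuation of its coefficients. Let $R=\mathbb{Z}_{(2)}[e_1,e_2]$ be the ring of polynomials with $v(f)\ge 0$. Throughout, $f\equiv g$ means that $f,g\in R$ and $f-g\in 2R$.

\begin{lemma}\label{content}
If $f=\sum_{4a+6b=k}\lambda_bG_4^aG_6^b$ with $\lambda_b\in\mathbb{Q}$, then $v(f)=\min_b v_2(\lambda_b)$.
\end{lemma}

\begin{proof}
We may assume that $f\ne 0$ and, after scaling, that the minimum is 0. Then $f\in R$. By \eqref{roots}, each $G_4^aG_6^b$ is divisible by $e_2^b$ and contains the monomial $e_1^{2a+2b}e_2^b$ with a 2-adic unit as coefficient. For the least $b$ with $v_2(\lambda_b)=0$, the coefficient of this monomial in $f$ is therefore a unit.
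\end{proof}

Now put $t=2z^2$, and define $c_n,u_{1,n},u_{2,n}\in\mathbb{Q}[e_1,e_2]$ by
\[
4z^2\wp=\sum_{n\ge 0}c_n\frac{t^n}{n!},\qquad
U_i:=\frac{-z\wp'}{\wp-e_i}=\sum_{n\ge 0}u_{i,n}\frac{t^n}{n!}=2+e_it+\cdots\qquad(i=1,2).
\]
For $k=2n\ge 4$ we have $c_n=(2n-1)\,2^{2-n}\,n!\,G_k$. Since $s(n)=s(k)$, Lemma~\ref{content} and Legendre's formula give
\begin{equation}\label{reduction}
\min_a v_2\left(w(a,k)\right)=s(k)-2+v(c_n).
\end{equation}
Our task is thus to compute $v(c_n)$. We do so by means of two identities, in which primes denote derivatives with respect to $z$.

\begin{lemma}\label{identities}
We have
\[ U_1U_2=4z^2\wp-2e_3t \qquad\text{and}\qquad U_i-zU_i'+\tfrac12U_i^2=4z^2\wp+e_it\quad(i=1,2). \]
\end{lemma}

\begin{proof}
Write $f_i=\wp-e_i$. Then \eqref{ode} reads $(\wp')^2=4f_1f_2f_3$, so $U_1U_2=4z^2f_3$, which is the first identity. Differentiating \eqref{ode} gives $\wp''=2(f_1f_2+f_1f_3+f_2f_3)$. Hence $h=\wp'/f_1$ satisfies
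\[ h'+\frac{h^2}{2}=\frac{\wp''}{f_1}-\frac{(\wp')^2}{2f_1^2}=2f_2+2f_3=4\wp+2e_1. \]
As $U_1=-zh$ and $U_1-zU_1'=z^2h'$, multiplication by $z^2$ gives the second identity for $i=1$. The case $i=2$ is symmetric.
\end{proof}

For $n\ge 2$, set
\[
M_n=\sum_{r=1}^{n-1}\binom{n}{r}u_{1,r}u_{2,n-r},\qquad
S_{i,n}=\frac12\sum_{r=1}^{n-1}\binom{n}{r}u_{i,r}u_{i,n-r}.
\]
Comparing the coefficients of $t^n/n!$ in Lemma~\ref{identities}, we get $c_n=2u_{1,n}+2u_{2,n}+M_n$ and
\begin{equation}\label{rec-u}
(2n-3)\,u_{i,n}=S_{i,n}-c_n.
\end{equation}
Multiplying the first of these equations by $2n-3$ and substituting \eqref{rec-u} yields
\begin{equation}\label{rec-c}
(2n+1)\,c_n=(2n-3)M_n+2S_{1,n}+2S_{2,n}.
\end{equation}
These recurrences determine $c_n$ and $u_{i,n}$ from the earlier terms, and the factors on their left-hand sides are odd for every $n$.

\section{Establishing the lower bound}\label{lower}

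In view of \eqref{reduction}, the lower bound $s(k)-2$ says that $c_n\in R$. We prove this and find the residue of $c_n$ at the same time.

\begin{proposition}\label{congruence}
For every $n\ge 1$, the polynomials $c_n$, $u_{1,n}$ and $u_{2,n}$ lie in $R$, and
\[ c_n\equiv e_1^n+e_2^n+e_3^n,\qquad u_{1,n}\equiv e_2^n+e_3^n,\qquad u_{2,n}\equiv e_1^n+e_3^n. \]
Moreover, $S_{i,n}\equiv e_i^n$ for $n\ge 2$ and $i=1,2$.
\end{proposition}

\begin{proof}
The case $n=1$ holds because $c_1=0$, $u_{i,1}=e_i$ and $e_1+e_2+e_3=0$. Let $n\ge 2$, and suppose that the proposition holds for all smaller positive indices.

In the sum defining $S_{i,n}$ the terms with indices $r$ and $n-r$ are equal, and the middle coefficient $\binom{n}{n/2}$, if present, is even. So $S_{i,n}$, like $M_n$, is a polynomial with \emph{integer} coefficients in the $u_{1,r}$ and $u_{2,r}$ with $0<r<n$. Both therefore lie in $R$, and to compute them modulo 2 we may replace $u_{1,r}$ by $e_2^r+e_3^r$ and $u_{2,r}$ by $e_1^r+e_3^r$. The binomial theorem then gives
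\begin{align*}
M_n&\equiv\sum_{r=1}^{n-1}\binom{n}{r}(e_2^r+e_3^r)(e_1^{n-r}+e_3^{n-r})\\
&=(e_2+e_3)^n+(e_1+e_3)^n+(e_1+e_2)^n+(2e_3)^n-2(e_1^n+e_2^n+2e_3^n)\\
&\equiv e_1^n+e_2^n+e_3^n
\end{align*}
and
\[
S_{1,n}\equiv\frac12\sum_{r=1}^{n-1}\binom{n}{r}(e_2^r+e_3^r)(e_2^{n-r}+e_3^{n-r})
=(e_2+e_3)^n+(2^{n-1}-2)(e_2^n+e_3^n)\equiv e_1^n.
\]
By symmetry, $S_{2,n}\equiv e_2^n$. Now \eqref{rec-c} shows that $c_n\in R$ and $c_n\equiv M_n$. In turn, \eqref{rec-u} shows that $u_{i,n}\in R$ and $u_{i,n}\equiv c_n-e_i^n$, which completes the induction.
\end{proof}

\section{Determining the minimum}\label{exact}

We can now prove Theorem~\ref{main}. Let $k=2n\ge 4$.

\subsection{Case 1: \texorpdfstring{$k$}{k} is not a power of 2}
By Proposition~\ref{congruence},
\[ c_n\equiv (e_1+e_2)^n-e_1^n-e_2^n=\sum_{r=1}^{n-1}\binom{n}{r}e_1^re_2^{n-r}. \]
For $r=2^{v_2(n)}<n$, the binomial coefficient is odd by \eqref{binomval}. Hence $v(c_n)=0$, and the minimum in \eqref{reduction} is $s(k)-2$.

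\subsection{Case 2: \texorpdfstring{$k$}{k} is a power of 2}
For $0<r<n$, formula \eqref{binomval} gives $v_2\binom{n}{r}\ge 1$. Equality holds exactly when $r$ and $n-r$ are both powers of 2, that is, when $r=n/2$. Since $n/2$ is itself a power of 2, Proposition~\ref{congruence} gives
\[ \tfrac12M_n\equiv u_{1,n/2}\,u_{2,n/2}\equiv(e_2+e_3)^{n/2}(e_1+e_3)^{n/2}=(e_1e_2)^{n/2}. \]
Dividing \eqref{rec-c} by 2, we obtain
\begin{equation}\label{power}
\tfrac12c_n\equiv e_1^n+(e_1e_2)^{n/2}+e_2^n\not\equiv 0.
\end{equation}
Hence $v(c_n)=1$, and the minimum in \eqref{reduction} is $s(k)-1=0$. This finishes the proof of Theorem~\ref{main}. \qed

\section{An application to individual coefficients}\label{application}

To see which coefficients attain the minimum, it remains to express the residues found above in terms of $G_4$ and $G_6$.

\begin{proof}[Proof of Theorem~\ref{where}]
Let $k=2n$, and recall that $c_n$ is a nonzero rational multiple of $G_k$. By Lemma~\ref{content}, a congruence between two polynomials of weight $k$ in $G_4$ and $G_6$ holds coefficient by coefficient.

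If $k$ is a power of 2, then \eqref{power} and \eqref{roots} give $\frac12c_n\equiv(e_1^2+e_1e_2+e_2^2)^{n/2}\equiv G_4^{n/2}$. So the minimum occurs only at $b=0$.

Otherwise $v(c_n)=0$. The logarithmic derivative of $\prod_{i=1}^3(1-e_ix)=1-15G_4x^2-35G_6x^3$ gives
\[ \sum_{m\ge 1}(e_1^m+e_2^m+e_3^m)x^m=\frac{30G_4x^2+105G_6x^3}{1-15G_4x^2-35G_6x^3}. \]
Modulo 2, the right-hand side is $G_6x^3\sum_{j\ge 0}(G_4x^2+G_6x^3)^j$. Taking the coefficient of $x^n$ and using Proposition~\ref{congruence}, we conclude that
\[ c_n\equiv\sum_{\substack{4a+6b=k\\ b\ge 1}}\binom{a+b-1}{a}G_4^aG_6^b, \]
which is the second assertion.
\end{proof}

\begin{thebibliography}{RSD70}

\bibitem[BvI26]{BvI}
H.~Bachmann and J.-W.~M. van Ittersum, \emph{An elementary proof that the space of modular forms is spanned by products of at most two Eisenstein series}, arXiv:2611.36045 (2026).

\bibitem[CJ26]{CJ}
L.~Chiriac and A.~Jorza, \emph{Lacunary recurrences and 2-adic properties of Eisenstein series}, arXiv:2605.09738 (2026).

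\bibitem[Gek01]{Gekeler}
E.-U. Gekeler, \emph{Some observations on the arithmetic of Eisenstein series for the modular group $\mathrm{SL}(2,\mathbb{Z})$}, Arch. Math. (Basel) \textbf{77} (2001), 5--21.

\bibitem[Gon22]{Gonz}
O.~E. Gonz\'alez, \emph{Irreducibility of the zero polynomials of Eisenstein series}, arXiv:2203.11302 (2022).

\bibitem[Hur99]{Hurwitz}
A.~Hurwitz, \emph{Ueber die Entwickelungscoefficienten der lemniscatischen Functionen}, Math. Ann. \textbf{51} (1899), 196--226.

\bibitem[MR15]{MerRol}
M.~H. Mertens and L.~Rolen, \emph{Lacunary recurrences for Eisenstein series}, Res. Number Theory \textbf{1} (2015), Art.~9.

\bibitem[Rom17]{Romik}
D.~Romik, \emph{On the number of $n$-dimensional representations of $\mathrm{SU}(3)$, the Bernoulli numbers, and the Witten zeta function}, Acta Arith. \textbf{180} (2017), 111--159.

\bibitem[RSD70]{RSD}
F.~K.~C. Rankin and H.~P.~F. Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull. London Math. Soc. \textbf{2} (1970), 169--170.

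\bibitem[WW27]{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
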